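\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cvbar}{\overline{cv}(F_N)}

\begin{document}

\title[A short construction of the intersection form]{A short construction of the geometric intersection form for free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich and Lustig proved that translation length extends to a continuous, $Out(F_N)$-invariant pairing between the closure of unprojectivized Outer space and the space of geodesic currents on $F_N$. We give a short elementary proof. The pairing is obtained as a locally uniform limit of explicit finite sums, with error $O(1/n)$.

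The geometric input, bounded back-tracking, is needed only for free simplicial trees. We deduce it from the fact that an ultrametric on $k$ points takes at most $k$ values.
\end{abstract}

\maketitle

\section{Introduction}

On a closed hyperbolic surface, lengths and intersection numbers of closed curves extend continuously to Bonahon's space of geodesic currents \cite{Bo86}. For a free group $F_N$ of rank $N\ge2$, the role of hyperbolic metrics is played by the trees in the unprojectivized Outer space $cv(F_N)$ of Culler and Vogtmann \cite{CV}, and their degenerations are the points of its closure $\cvbar$. Each $T\in\cvbar$ assigns a translation length $\|g\|_T$ to each $g\in F_N$, and each $g\ne1$ determines a counting current $\eta_g$ in the space $Curr(F_N)$ of geodesic currents.

The subject of this paper is the main theorem of \cite{KL}. Its detailed form is Theorem~\ref{thm:main} below.

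\begin{theor}[Kapovich--Lustig]\label{thm:A}
For $N\ge2$, exactly one continuous function
\[
\langle\ ,\ \rangle:\cvbar\times Curr(F_N)\to\R_{\ge0}
\]
is homogeneous in the tree, linear in the current, invariant under $Out(F_N)$, and satisfies $\langle T,\eta_g\rangle=\|g\|_T$ for all $T$ and all $g\ne1$.
\end{theor}

We prove it by writing the function down. Fix a free basis $A$, and let $W_n$ be the set of reduced words of length $n$. A current $\mu$ gives each reduced word $w$ a weight $\mu(w)$. Let $\widehat w$ be a cyclically reduced word obtained from $w$ by appending at most one letter. Put
\[
\|\mu\|_A=\sum_{a\in A}\mu(a),\qquad M(T)=\tfrac12\max_{a,b\in A}\|ab\|_T .
\]

\begin{theor}\label{thm:B}
For all $T\in\cvbar$, $\mu\in Curr(F_N)$ and $n\ge1$,
\[
\Big|\langle T,\mu\rangle-\frac1{2n}\sum_{w\in W_n}\mu(w)\,\|\widehat w\|_T\Big|
\le\frac{(4N+3)\,M(T)\,\|\mu\|_A}{n}.
\]
\end{theor}

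The finite sums are visibly continuous in $(T,\mu)$, so the task is to show that they converge at this rate. The key is Proposition~\ref{prop:add}, which says that $w\mapsto\|\widehat w\|_T$ is additive on reduced products up to an error of $(4N+3)M(T)$. Each instance of that inequality involves finitely many translation lengths and nothing else. It is therefore a closed condition on $T$, and it is enough to check it on $cv(F_N)$. We never have to examine a tree in the boundary.

\smallskip

The proof in \cite{KL} starts from the intersection form on $cv(F_N)$, constructed earlier by Kapovich \cite{Ka} and by Lustig. It uses the density of rational currents and bounded back-tracking for very small trees \cite{GJLL}. It also uses the equivariant Gromov--Hausdorff topology, to compare base points in nearby trees. These yield a uniform scaling approximation property, from which the extension and its continuity are derived by approximating trees and currents in turn. The proof below quotes none of these results, and treats interior and boundary points together. What it takes from \cite{KL} is the idea of cutting a word into blocks and controlling the loss at each cut by bounded back-tracking.

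For one fixed action, continuous extensions of length to currents are known in much greater generality. See Bonahon \cite{Bo91}, Erlandsson--Parlier--Souto \cite{EPS}, Cantrell--Reyes \cite{CR}, and a theorem of Kapovich and Mart\'inez-Granado stated in \cite[Theorem~3.16]{CRS} and reproved in \cite{CMR}. Defining the length of a current by averaging over long segments, as we do, is an idea found in \cite{Bo91,EPS}. Those extension theorems concern continuity in the current, whereas Theorem~\ref{thm:A} also lets the tree vary.

Bounded back-tracking goes back to the cancellation lemma recorded by Cooper \cite{Co}. The bound in Proposition~\ref{prop:BBT} is known \cite[Lemma~3.1]{BFH97}, \cite{GJLL}, and its usual proof factors a map into Stallings folds. We replace folding by a count, for which we know no earlier source. Words of length at most two are also used to control back-tracking in \cite[\S2.2]{BFH05}, and a cancellation lemma for length functions of very small trees appears in \cite{Be}.

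\section{Outer space and its closure}

The space $cv(F_N)$ consists of the minimal, free and discrete isometric actions of $F_N$ on $\R$-trees, up to equivariant isometry. Such a tree $T$ is the universal cover of the finite metric graph $T/F_N$. We identify $T$ with its length function $g\mapsto\|g\|_T=\min_x d(x,gx)$, and give length functions the topology of pointwise convergence.

\begin{defn}
The space $\cvbar$ is the closure of $cv(F_N)$ among the nonzero functions $F_N\to\R_{\ge0}$.
\end{defn}

The points of $\cvbar$ are exactly the length functions of the nontrivial minimal very small actions on $\R$-trees \cite{CL,BF}, and its topology agrees with the equivariant Gromov--Hausdorff topology \cite{Pau}. So this is the space considered in \cite{KL}. Neither description is used in the proof.

Every $T\in\cvbar$ has a conjugation-invariant length function, with $\|g^j\|_T=|j|\,\|g\|_T$. If $\Phi\in Aut(F_N)$ represents $\varphi\in Out(F_N)$, then $\varphi T$ is defined by $\|\Phi(g)\|_{\varphi T}=\|g\|_T$.

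We use three elementary facts about a tree $T\in cv(F_N)$; see \cite{CM}.
\begin{enumerate}
\item[(T1)] Each $g\ne1$ translates along an axis $X_g=X_{g^2}$, and $d(x,gx)=\|g\|_T+2d(x,X_g)$ for all $x\in T$.
\item[(T2)] If $X_g\cap X_h=\emptyset$, then $\|gh\|_T=\|g\|_T+\|h\|_T+2d(X_g,X_h)$.
\item[(T3)] Finitely many pairwise intersecting subtrees of $T$ have a common point.
\end{enumerate}

\section{Bounded back-tracking}

We begin with an observation of Gomory and Hu \cite{GH}.

\begin{lem}\label{lem:GH}
An ultrametric $\rho$ on a set of $k$ points takes at most $k$ values.
\end{lem}

\begin{proof}
For $t\ge0$, the relation $\rho\le t$ is an equivalence relation with at most $k$ classes. As $t$ increases through the values of $\rho$, the relation becomes strictly coarser at each step, so the number of classes drops.
\end{proof}

Let $T_A$ be the Cayley tree of $F_N$ with respect to $A$. Given $T\in cv(F_N)$ and $p\in T$, let $f:T_A\to T$ be the equivariant map that sends $1$ to $p$ and is linear on edges. Since the action on $T$ is free, $f$ is injective on each edge.

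\begin{prop}\label{prop:BBT}
Put $V=\sum_{a\in A}d(p,ap)$. For all $x,x'\in T_A$, the set $f([x,x'])$ lies within distance $V$ of the segment $J=[f(x),f(x')]$.
\end{prop}

\begin{proof}
Let $y\in T$. Every point of the fiber $f^{-1}(y)$ has the form $gs$ with $g\in F_N$ and $s$ on an edge $[1,a]$, $a\in A$. The letter $a$ and the point $f(s)=g^{-1}y\in[p,ap]$ determine $s$, and by freeness they determine $g$. Hence
\begin{equation}\label{eq:fiber}
\#f^{-1}(y)\le\sum_{a\in A}\#\big(F_Ny\cap[p,ap]\big)<\infty .
\end{equation}
For $s,s'\in f^{-1}(y)$ put
\[
\rho(s,s')=\max\{d(y,f(t)):t\in[s,s']\}.
\]
This is an ultrametric on the fiber, because $[s,s'']\subseteq[s,s']\cup[s',s'']$. By equivariance, its set of values $R_y$ depends only on the orbit $F_Ny$.

Choose $z\in[x,x']$ with $d(f(z),J)$ maximal. We may assume that this distance is positive. Let $I$ be the interior of the shortest segment from $f(z)$ to $J$. We claim that
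\[
d(y,f(z))\in R_y\qquad\text{for every }y\in I .
\]
Indeed, $y$ separates $f(z)$ from $J$. So, moving from $z$ towards $x$ and towards $x'$, we meet first points $s$ and $s'$ of $f^{-1}(y)$. The open segment $(s,s')$ is mapped into the component of $T\smallsetminus\{y\}$ that contains $f(z)$. Therefore
\[
d(f(t),J)=d(f(t),y)+d(y,J)\qquad\text{for all }t\in[s,s'].
\]
The left side is maximal at $t=z$. Thus $\rho(s,s')=d(y,f(z))$, which proves the claim.

Different points of $I$ are at different distances from $f(z)$. So the claim, Lemma~\ref{lem:GH} and \eqref{eq:fiber} give, for every $y\in T$,
\[
\#(F_Ny\cap I)\le\#R_y\le\#f^{-1}(y)\le\sum_{a\in A}\#\big(F_Ny\cap[p,ap]\big).
\]
In words, $I$ passes over each point of the graph $T/F_N$ at most as often as the segments $[p,ap]$ do together. Integrating over $T/F_N$ with respect to length shows that $I$ has length at most $V$.
\end{proof}

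\section{Almost additivity of translation lengths}

The bound $V$ depends on a base point. The following standard lemma bounds it in terms of translation lengths. Recall that $M(T)=\frac12\max_{a,b\in A}\|ab\|_T$. We allow $a=b$, so that $M(T)\ge\|a\|_T$ for all $a\in A$.

\begin{lem}\label{lem:base}
Every $T\in cv(F_N)$ contains a point $p$ with $d(p,ap)\le M(T)$ for all $a\in A$.
\end{lem}

\begin{proof}
By (T1), the set $\{x:d(x,ax)\le M(T)\}$ is the closed neighborhood of $X_a$ of radius $r_a=\frac12(M(T)-\|a\|_T)$, which is a subtree. If $X_a$ and $X_b$ are disjoint, then (T2) gives $d(X_a,X_b)\le r_a+r_b$. So these subtrees intersect pairwise, and (T3) applies.
\end{proof}

\begin{defn}
Let $w$ be a nontrivial reduced word. If $w$ is cyclically reduced, put $\widehat w=w$. Otherwise $w$ begins with some letter $b$ and ends with $b^{-1}$. In that case put $\widehat w=wa$, where $a\in A\smallsetminus\{b,b^{-1}\}$ is chosen once and for all; this is possible as $N\ge2$. In both cases $\widehat w$ is cyclically reduced.
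\end{defn}

\begin{prop}[Almost additivity]\label{prop:add}
Let $T\in\cvbar$, and let $u,v$ be nontrivial reduced words whose concatenation $uv$ is reduced. Then
\[
\big|\,\|\widehat u\|_T+\|\widehat v\|_T-\|\widehat{uv}\|_T\,\big|\le(4N+3)\,M(T).
\]
\end{prop}

\begin{proof}
Both sides are continuous in $T$, so we may assume that $T\in cv(F_N)$. Write $M=M(T)$, take $p$ from Lemma~\ref{lem:base}, and put $\ell(g)=d(p,gp)$. Then $V\le NM$. The vertex $u$ lies on the segment $[1,uv]$ of $T_A$, so Proposition~\ref{prop:BBT} gives
\begin{equation}\label{eq:ell}
0\le\ell(u)+\ell(v)-\ell(uv)=2d(up,[p,uvp])\le2V .
\end{equation}
If $g\ne 1$ is cyclically reduced, then (T1), together with \eqref{eq:ell} for the product $gg$, gives
\[
0\le\ell(g)-\|g\|_T=2\ell(g)-\ell(g^2)\le2V .
\]
Apply this to $g=\widehat w$. Since $|\ell(\widehat w)-\ell(w)|\le M$, every nontrivial reduced word $w$ satisfies
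\[
\ell(w)-2V-M\le\|\widehat w\|_T\le\ell(w)+M .
\]
Using this for $w=u,v,uv$ in \eqref{eq:ell} bounds the left side of the proposition by $4V+3M\le(4N+3)M$.
\end{proof}

\section{Geodesic currents}

We recall the definitions and their immediate consequences; see \cite{Ka}. A \emph{geodesic current} is a positive Radon measure on the space $\partial^2F_N$ of ordered pairs of distinct points of $\partial F_N$, invariant under $F_N$ and under exchanging the two points. The cone $Curr(F_N)$ of currents carries the weak-$*$ topology.

Regard $\partial^2F_N$ as the set of oriented lines in $T_A$. The lines containing a given nondegenerate oriented edge path form a compact open set, called a \emph{cylinder}. For a nontrivial reduced word $w$, the \emph{weight} $\mu(w)$ is the measure of the cylinder of $[1,w]$. Weights are continuous and linear in $\mu$, they satisfy $\mu(w^{-1})=\mu(w)$, and a sequence of currents converges to $\mu$ exactly when all its weights converge to those of $\mu$.

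A cylinder is partitioned by the ways of prolonging its path by given numbers of edges at the two ends. So for $v\in W_k$ and $0\le i\le n-k$,
\begin{equation}\label{eq:marg}
\mu(v)=\sum\big\{\mu(w):w\in W_n\text{ has }v\text{ in positions }i+1,\dots,i+k\big\}.
\end{equation}
Taking $k=1$ and summing over $v$, we get
\begin{equation}\label{eq:mass}
\sum_{w\in W_n}\mu(w)=2\|\mu\|_A\qquad\text{for all }n\ge1 .
\end{equation}

If $g\ne1$ is not a proper power, its \emph{counting current} $\eta_g$ puts unit mass on each translate of the axis of $g$, in each of the two orientations. For $j\ge1$ one sets $\eta_{g^j}=j\eta_g$. Thus $\eta_g$ depends only on the conjugacy class of $g$. If $g$ is cyclically reduced and written around a circle, then $\eta_g(v)$ is the number of starting positions on the circle from which one reads $v$ or $v^{-1}$, going around as often as necessary. In particular $\|\eta_g\|_A$ is the word length of such a $g$.

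The group $Out(F_N)$ acts on $Curr(F_N)$ by continuous linear maps, and $\varphi\eta_g=\eta_{\Phi(g)}$ when $\Phi$ represents $\varphi$.

The next lemma is an explicit form of the well-known fact that combinations of counting currents are dense \cite{Bo91,Ka}. It shows that the formula in Theorem~\ref{thm:B} is the only possible one.

\begin{lem}\label{lem:dense}
For every current $\mu$, the currents $\mu_n=\frac1{2n}\sum_{w\in W_n}\mu(w)\,\eta_{\widehat w}$ converge to $\mu$.
\end{lem}

\begin{proof}
Fix $v\in W_k$ and $n\ge k$. From the first $n-k+1$ positions of the circular word $\widehat w$ one reads the subwords of $w$ of length $k$. By \eqref{eq:marg}, these positions contribute $\frac{n-k+1}{2n}(\mu(v)+\mu(v^{-1}))$ to $\mu_n(v)$. At most $k$ positions remain in each $\widehat w$, so \eqref{eq:mass} gives
\[
0\le\mu_n(v)-\frac{n-k+1}{n}\,\mu(v)\le\frac kn\,\|\mu\|_A .
\]
Hence $\mu_n(v)\to\mu(v)$.
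\end{proof}

\begin{cor}\label{cor:unique}
A continuous $\R_{\ge0}$-linear function on $Curr(F_N)$ is determined by its values on counting currents.\qed
\end{cor}

\section{The intersection form}

\subsection{Statement of the main result}

The following is the full statement of \cite[Theorem~6.1]{KL}.

\begin{thm}\label{thm:main}
Let $N\ge2$. There is exactly one function $\langle\ ,\ \rangle:\cvbar\times Curr(F_N)\to\R_{\ge0}$ for which the following hold.
\begin{enumerate}
\item It is continuous.
\item $\langle\lambda T,\mu\rangle=\lambda\langle T,\mu\rangle$ for $\lambda\ge0$.
\item $\langle T,\lambda_1\mu_1+\lambda_2\mu_2\rangle=\lambda_1\langle T,\mu_1\rangle+\lambda_2\langle T,\mu_2\rangle$ for $\lambda_1,\lambda_2\ge0$.
\item $\langle\varphi T,\varphi\mu\rangle=\langle T,\mu\rangle$ for $\varphi\in Out(F_N)$.
\item $\langle T,\eta_g\rangle=\|g\|_T$ for $g\ne1$.
\item Suppose $T\in cv(F_N)$ is the universal cover of a marked metric graph $\Gamma$ with edge lengths $L(e)$, and let $E^+\Gamma$ contain one orientation of each edge. Then
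\[
\langle T,\mu\rangle=\sum_{e\in E^+\Gamma}L(e)\,\mu(Cyl(\widetilde e)),
\]
where $\widetilde e$ is a lift of $e$, and $Cyl(\widetilde e)\subseteq\partial^2F_N$ is the set of oriented lines of $T$ that contain the oriented edge $\widetilde e$.
\end{enumerate}
\end{thm}

In (2), $0\cdot T$ means the zero length function, for which the formulas below make sense and give $0$.

\subsection{Construction of the form}

For $T\in\cvbar$ and $\mu\in Curr(F_N)$ put
\[
s_n=s_n(T,\mu)=\frac12\sum_{w\in W_n}\mu(w)\,\|\widehat w\|_T,
\qquad K=(4N+3)\,M(T)\,\|\mu\|_A .
\]

\begin{prop}\label{prop:limit}
The limit $\langle T,\mu\rangle:=\lim_{n\to\infty}s_n/n$ exists, and for all $n\ge1$ we have $|\langle T,\mu\rangle-s_n/n|\le K/n$.
\end{prop}

\begin{proof}
Write each word of $W_{m+n}$ as $uv$ with $u\in W_m$ and $v\in W_n$. By \eqref{eq:marg},
\[
s_m+s_n-s_{m+n}=\frac12\sum_{uv\in W_{m+n}}\mu(uv)\big(\|\widehat u\|_T+\|\widehat v\|_T-\|\widehat{uv}\|_T\big).
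\]
By Proposition~\ref{prop:add} and \eqref{eq:mass}, this has absolute value at most $K$. The rest is the usual argument for almost additive sequences. Induction gives $|s_{mn}-ms_n|\le mK$, and likewise $|s_{mn}-ns_m|\le nK$. Dividing by $mn$, we obtain
\[
\Big|\frac{s_n}{n}-\frac{s_m}{m}\Big|\le\frac Kn+\frac Km .
\]
So $s_n/n$ is a Cauchy sequence, and letting $m\to\infty$ gives the bound.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:A} and \ref{thm:B}]
Define $\langle T,\mu\rangle$ by Proposition~\ref{prop:limit}. Each $s_n$ is nonnegative, continuous in $(T,\mu)$, homogeneous in $T$ and linear in $\mu$. The quantity $K$ is continuous in $(T,\mu)$, so the convergence is locally uniform. This proves (1), (2) and (3).

For (5), we may take $g$ cyclically reduced, of length $k$. Let $n=jk$. Every $w\in W_n$ with $\eta_g(w)\ne0$ is the $j$-th power of a cyclic permutation of $g$ or of $g^{-1}$. So $\widehat w=w$ and $\|w\|_T=j\|g\|_T$. The weights add up to $2k$, whence $s_n(T,\eta_g)=n\|g\|_T$. Now let $j\to\infty$.

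The remaining assertions follow from Corollary~\ref{cor:unique}. For fixed $T$, it shows that $\langle T,\cdot\,\rangle$ is the only continuous linear function with value $\|g\|_T$ at each $\eta_g$. This proves uniqueness, already under (1), (3) and (5).

The function $\mu\mapsto\langle\varphi T,\varphi\mu\rangle$ is continuous and linear, and its value at $\eta_g$ is $\|\Phi(g)\|_{\varphi T}=\|g\|_T$. This proves (4).

The right side of (6) is linear in $\mu$, and it is continuous because $Cyl(\widetilde e)$ is compact and open. The number $\eta_g(Cyl(\widetilde e))$ counts how often the immersed loop in $\Gamma$ representing $g$ crosses $e$, in either direction. So the value at $\eta_g$ is the length of that loop, which is $\|g\|_T$. This proves (6).

Theorem~\ref{thm:A} is now proved as well, and Theorem~\ref{thm:B} is the bound in Proposition~\ref{prop:limit}.
\end{proof}

\begin{rem}
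The uniform scaling approximation property \cite[Proposition~4.1]{KL} follows, in a quantitative form. Apply Theorem~\ref{thm:B} with $\mu=\eta_g$ to two trees $T_1,T_2$. For all $g\ne1$ and $n\ge1$,
\[
\frac{\big|\|g\|_{T_1}-\|g\|_{T_2}\big|}{\|\eta_g\|_A}\le
\frac1n\max_{w\in W_n}\big|\|\widehat w\|_{T_1}-\|\widehat w\|_{T_2}\big|
+\frac{4N+3}{n}\big(M(T_1)+M(T_2)\big).
\]
The right side does not depend on $g$. It becomes arbitrarily small if one first takes $n$ large and then takes $T_1,T_2$ close to a given $T\in\cvbar$.
\end{rem}

\begin{thebibliography}{BFH97}

\bibitem[Be]{Be} E.~A.~Bering IV, \emph{Uniform independence for Dehn twist automorphisms of a free group}, arXiv:1709.07468.

\bibitem[BF]{BF} M.~Bestvina and M.~Feighn, \emph{Outer limits}, preprint, 1994.

\bibitem[BFH97]{BFH97} M.~Bestvina, M.~Feighn and M.~Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. \textbf{7} (1997), 215--244.

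\bibitem[BFH05]{BFH05} M.~Bestvina, M.~Feighn and M.~Handel, \emph{The Tits alternative for $Out(F_n)$ II: a Kolchin type theorem}, Ann. of Math. \textbf{161} (2005), 1--59. Section numbers refer to arXiv:math/9712218.

\bibitem[Bo86]{Bo86} F.~Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. \textbf{124} (1986), 71--158.

\bibitem[Bo91]{Bo91} F.~Bonahon, \emph{Geodesic currents on negatively curved groups}, Arboreal Group Theory, MSRI Publ. \textbf{19}, Springer, 1991, 143--168.

\bibitem[CMR]{CMR} S.~Cantrell, D.~Mart\'inez-Granado and E.~Reyes, \emph{A geometric correspondence for reparameterizations of geodesic flows}, arXiv:2605.02585.

\bibitem[CR]{CR} S.~Cantrell and E.~Reyes, \emph{Manhattan geodesics and the boundary of the space of metric structures on hyperbolic groups}, arXiv:2210.07136.

\bibitem[CRS]{CRS} S.~Cantrell, E.~Reyes and C.~Sert, \emph{The joint translation spectrum and Manhattan manifolds}, arXiv:2411.06375.

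\bibitem[CL]{CL} M.~Cohen and M.~Lustig, \emph{Very small group actions on $\R$-trees and Dehn twist automorphisms}, Topology \textbf{34} (1995), 575--617.

\bibitem[Co]{Co} D.~Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra \textbf{111} (1987), 453--456.

\bibitem[CM]{CM} M.~Culler and J.~Morgan, \emph{Group actions on $\R$-trees}, Proc. London Math. Soc. \textbf{55} (1987), 571--604.

\bibitem[CV]{CV} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. \textbf{84} (1986), 91--119.

\bibitem[EPS]{EPS} V.~Erlandsson, H.~Parlier and J.~Souto, \emph{Counting curves, and the stable length of currents}, J. Eur. Math. Soc. \textbf{22} (2020), 1675--1702.

\bibitem[GJLL]{GJLL} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. \textbf{93} (1998), 425--452.

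\bibitem[GH]{GH} R.~E.~Gomory and T.~C.~Hu, \emph{Multi-terminal network flows}, J. Soc. Indust. Appl. Math. \textbf{9} (1961), 551--570.

\bibitem[Ka]{Ka} I.~Kapovich, \emph{Currents on free groups}, Topological and Asymptotic Aspects of Group Theory, Contemp. Math. \textbf{394}, Amer. Math. Soc., 2006, 149--176.

\bibitem[KL]{KL} I.~Kapovich and M.~Lustig, \emph{Geometric intersection number and analogues of the curve complex for free groups}, Geom. Topol. \textbf{13} (2009), 1805--1833; arXiv:0711.3806.

\bibitem[Pau]{Pau} F.~Paulin, \emph{The Gromov topology on $\R$-trees}, Topology Appl. \textbf{32} (1989), 197--221.

\end{thebibliography}

\end{document}
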